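\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,esint,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathrm{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks

\begin{document}

\title[Non-Decaying Resolvent Bounds]{Non-Decaying Resolvent Bounds and\\ Observability from Measurable Time Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq and Zhu showed that the Schr\"odinger propagator of a compact manifold is observable from all time sets of positive measure if the Laplacian satisfies a resolvent bound whose coefficient tends to zero at high energy.
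We prove that the coefficient need only be bounded and tend to zero away from scattered sets of energies.
This settles the case of the disk, which they left open, and also covers balls of every dimension and the Bunimovich stadium.

We then show that boundedness alone is not enough.
For a smooth metric on the three-dimensional torus, one open set observes in large time but not in small time, and another observes from every time interval but not from every time set of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

Phung and Wang \cite{PW} proved that heat equations can be observed from arbitrary time sets of positive Lebesgue measure.
The same question for the Schr\"odinger equation was taken up by Burq and Zhu, first on tori \cite{BZhu-tori} and then on general compact manifolds \cite{BZhu}, where they answered it under a resolvent bound that improves at high energy.
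This article is about resolvent bounds that do not improve.

Let $M$ be a compact connected Riemannian manifold, possibly with boundary, or a bounded connected Lipschitz domain in $\R^d$.
Let $\Delta$ be its Laplacian, with Dirichlet or Neumann conditions if there is a boundary.
Given sets $E \subset \R$ and $\omega \subset M$ of positive measure, we say that $e^{it\Delta}$ is \emph{observable} from $E \times \omega$ if, for some $C>0$ and all $u \in L^2(M)$,
\begin{equation}\label{eq:obs}
    \|u\|_{L^2(M)}^2 \le C \int_E \|e^{it\Delta}u\|_{L^2(\omega)}^2 \diff t.
\end{equation}
The resolvent bounds in question read, for a constant $K>0$ and all $u$ in the domain of $\Delta$,
\begin{equation}\label{eq:res}
    K\|u\|_{L^2(M)} \le \alpha(\lambda) \|(\lambda+\Delta)u\|_{L^2(M)} + \|u\|_{L^2(\omega)}.
\end{equation}
By Burq and Zworski \cite{BZ04} and Miller \cite{Miller}, this bound holds with a constant $\alpha$ exactly when \eqref{eq:obs} holds for \emph{some} bounded interval $E$.
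By \cite[Theorem~1]{BZhu}, if it holds with $\alpha(\lambda) \to 0$ as $\lambda \to \infty$, then \eqref{eq:obs} holds for \emph{every} $E$ of positive measure.
Between these two statements lie the standard examples with families of unobserved periodic orbits, such as the disk and the stadium.
In these examples, we will see that $\alpha$ fails to decay only near a thin set of energies.

The appropriate notion of thinness comes from coarse geometry.
Following Banakh, Protasov and Slobodianiuk \cite[Proposition~1]{BPS}, we call $S \subset \R$ \emph{scattered} if it has no nonempty subset $Z$ with the property
\begin{equation}\label{eq:perfect}
    \forall r>0 \quad \exists R>r \quad \forall y \in Z \quad \exists y' \in Z : \qquad r < |y-y'| \le R.
\end{equation}
Bounded sets are scattered.
So are bounded neighborhoods of finite unions of increasing sequences whose gaps tend to infinity (Lemma~\ref{lem:scattered}).
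Our first result therefore contains the theorem of Burq and Zhu.

\begin{theorem}\label{thm:main}
    Let $\omega \subset M$ have positive measure.
    Suppose that \eqref{eq:res} holds for all $\lambda \ge \lambda_0$ with a bounded function $\alpha$, and that
    \begin{equation*}
        \{\lambda \ge \lambda_0 : \alpha(\lambda) > \epsilon\} \quad \text{is scattered for every } \epsilon>0.
    \end{equation*}
    Then \eqref{eq:obs} holds for every $E \subset \R$ of positive measure.
\end{theorem}

For $E \subset [0,T]$, duality \cite{Lions} turns this into exact controllability in $L^2(M)$ in time $T$, by controls vanishing outside $E \times \omega$.
We give two applications.

\begin{corollary}\label{cor:ball}
    Let $M$ be the closed unit ball of $\R^d$, $d \ge 2$.
    Let $\omega$ be a relatively open subset of $M$ that meets every great circle of $\partial M$; for $d=2$, this just means that $\omega$ meets $\partial M$.
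    Then \eqref{eq:obs} holds for every $E$ of positive measure.
\end{corollary}

For the disk and time intervals, this is due to Anantharaman, L\'eautaud and Maci\`a \cite{ALM}.
The extension to measurable time sets was anticipated and left open in \cite[Remark~5]{BZhu}.
Our proof does not use \cite{ALM}.
The geometric condition is close to necessary, because eigenfunctions can concentrate on any great circle of $\partial M$.

\begin{corollary}\label{cor:stadium}
    Let $M \subset \R^2$ contain the rectangle $(-a,a) \times (0,\pi)$, with both horizontal sides lying in $\partial M$, as the Bunimovich stadium does.
    If $\omega$ contains $M \setminus ([-b,b] \times [0,\pi])$ for some $0<b<a$, then \eqref{eq:obs} holds for every $E$ of positive measure.
\end{corollary}

For long time intervals, this is a result of Burq and Zworski \cite{BZ04,BZ05}.
When $\omega$ misses a vertical strip of the rectangle, bouncing ball quasimodes rule out $\alpha(\lambda) \to 0$.

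One would like to drop the condition on the sets $\{\alpha>\epsilon\}$ altogether, or at least to know that observability from all intervals implies observability from all sets of positive measure.
Our second result shows that both statements are false.

\begin{theorem}\label{thm:counter}
    There is a smooth Riemannian metric on $M = \T^3$ with the following properties.
    \begin{enumerate}[label=(\roman*)]
        \item There is an open set $\omega$ for which \eqref{eq:res} holds with a constant $\alpha$, so that \eqref{eq:obs} holds for long intervals $E$, but \eqref{eq:obs} fails for every interval of length at most $\pi$.
        \item Let $\Theta$ be any positive function with $\Theta(\epsilon) \to \infty$ as $\epsilon \to 0$.
        There is an open set $\omega$ such that \eqref{eq:obs} holds for every nontrivial interval $E$ and fails for some compact set $E$ of positive measure.
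        Moreover, for every small $\epsilon>0$, all $\lambda \ge \lambda_\epsilon$ and all $u \in H^2(M)$,
        \begin{equation}\label{eq:almost}
            \|u\|_{L^2(M)} \le \epsilon \|(\lambda+\Delta)u\|_{L^2(M)} + \Theta(\epsilon) \|u\|_{L^2(\omega)}.
        \end{equation}
    \end{enumerate}
\end{theorem}

With a constant $\Theta$, the bound \eqref{eq:almost} is the high-energy hypothesis of \cite{BZhu}.
Thus that hypothesis tolerates scattered exceptional energies, but no unbounded loss in the constant, however slow.
Taking products of $M$ and $\omega$ with a flat torus does not affect \eqref{eq:obs}, so the assertions about time sets hold in every dimension $d \ge 3$.

\begin{remark}
    Positive minimal observation times are known for subelliptic Schr\"odinger equations, by the work of Burq and Sun \cite{BS} and of Fermanian Kammerer and Letrouit \cite{FL}; see also \cite{BHT}.
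    We are not aware of an earlier example for the Laplacian of a compact Riemannian manifold.
    As in \cite{BS,FL}, the obstruction is a transport at quantized finite speeds.
    Here it comes from the drift of Landau levels in a strong nonuniform magnetic field, as studied in \cite{BV}.
\end{remark}

\begin{remark}
    Two questions remain open.
    We do not know whether a bounded $\alpha$ always suffices on surfaces.
    Nor do we claim that scatteredness is necessary; in particular, we could not decide whether zero upper Banach density is enough in Theorem~\ref{thm:main}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

The proof has three ingredients:
\begin{enumerate}[label=(\roman*)]
    \item A localization formula of IMS type, which reduces observability to spectral windows of bounded length (compare \cite{LS});
    \item A uniform way of adding one window to an observable part of the spectrum. It combines Haraux's method for adding a frequency \cite{Haraux} with the use of small translates of a measurable set, as in Amrein and Berthier \cite{AB};
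    \item A branching argument, which builds a Cantor-like set of exceptional energies whenever observability fails.
\end{enumerate}
It applies to any self-adjoint operator, which need not be semibounded or have compact resolvent.
For time intervals and decaying $\alpha$, results without compactness can be found in \cite{GK}.

We use the following notation.
\begin{itemize}
    \item $A$ is a self-adjoint operator on a Hilbert space $H$, and $U(t) = e^{-itA}$. The observation $B$ is an operator from $H$ to a Hilbert space, with $\|B\| \le 1$. On $M$, we take $A = -\Delta$ and $B = \bm{1}_\omega$.
    \item $H_X$ is the spectral subspace of $A$ associated with a Borel set $X \subset \R$.
    \item After passing to a subset, $E$ is bounded and $0<|E| \le 1$. We write $\|u\|_E^2 = \int_E \|BU(t)u\|^2 \diff t$, so that $\|u\|_E \le \|u\|$.
    \item $g_E(X)$ is the largest $\gamma \in [0,1]$ such that $\|u\|_E^2 \ge \gamma \|u\|^2$ on $H_X$. Observability means $g_E(\R)>0$.
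\end{itemize}

\subsection{Spectral Windows}

For $R>0$ and $0<K \le 1$, let $\W(\lambda,R,K)$ be the statement
\begin{equation*}
    K\|u\| \le \|Bu\| \quad \text{for all } u \in H_{[\lambda-R,\lambda+R]}.
\end{equation*}
It is well known that such estimates are equivalent to resolvent bounds; see \cite{RTTT}.
In one direction, \eqref{eq:res} gives $\W(\lambda,R,K/2)$ as soon as $2R\alpha(\lambda) \le K$.
In the other, the component of $u$ outside the window has norm at most $R^{-1}\|(A-\lambda)u\|$, so $\W(\lambda,R,K)$ gives
\begin{equation}\label{eq:window-res}
    K\|u\| \le 2R^{-1}\|(A-\lambda)u\| + \|Bu\|, \qquad u \in D(A).
\end{equation}
The standing assumption of this section is:
\begin{equation}\label{eq:H}
    \text{there are } \rho, K_0>0 \text{ such that } \W(\lambda,\rho,K_0) \text{ holds for all } \lambda \in \R.
\end{equation}
On $M$, it suffices to check \eqref{eq:H} for large $\lambda$.
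Indeed, the remaining windows involve finitely many eigenvalues, and contain at most one each if $\rho$ is small.
On each of these eigenspaces $B$ is injective, since nodal sets have measure zero \cite{Aronszajn,HS}.
Theorem~\ref{thm:main} is therefore the case $X_0 = [\lambda_0,\infty)$ of the next statement.

\begin{theorem}\label{thm:abstract}
    Assume \eqref{eq:H}, and let $X_0$ be a Borel set which contains the spectrum of $A$ apart from a bounded set.
    Suppose that there is $K \in (0,1]$ such that, for every $R>0$, the set
    \begin{equation*}
        S_R = \{\lambda \in X_0 : \W(\lambda,R,K) \text{ fails}\}
    \end{equation*}
    is scattered.
    Then $g_E(\R)>0$ for every $E$.
\end{theorem}

\subsection{Localization in Energy}

If $\phi(x) = \int \beta(s) e^{-isx} \diff s$ is a Schwartz function, then Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
    \int_\R \|B\phi(A-\lambda)u\|^2 \diff \lambda = 2\pi \int_\R |\beta(s)|^2 \|BU(s)u\|^2 \diff s.
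\end{equation}
Fix $\phi \in C_c^\infty(-1,1)$ with $\|\phi\|_{L^2}=1$, and put $u_\lambda = R^{-1/2}\phi((A-\lambda)/R)u$.
Then $u_\lambda$ lies in $H_{[\lambda-R,\lambda+R]}$, and
\begin{equation}\label{eq:ims}
    \int_\R \|u_\lambda\|^2 \diff\lambda = \|u\|^2,
    \qquad
    \int_\R \|BU(t)u_\lambda\|^2 \diff\lambda = \int_\R m_R(s) \|BU(t+s)u\|^2 \diff s,
\end{equation}
where $m_R(s) = 2\pi R|\beta(Rs)|^2$ is a probability density which concentrates at $0$ as $R \to \infty$.

\begin{lemma}\label{lem:local}
    For every $\eta>0$ there is $R>0$ such that, for all Borel sets $X$,
    \begin{equation*}
        g_E(X) \ge \inf_{\lambda \in \R} g_E(X \cap [\lambda-R,\lambda+R]) - \eta.
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $u \in H_X$, so that $u_\lambda \in H_{X \cap [\lambda-R,\lambda+R]}$.
    Integrating \eqref{eq:ims} over $t \in E$ yields
    \begin{equation*}
        \int_\R \|u_\lambda\|_E^2 \diff\lambda \le \|u\|_E^2 + \|u\|^2 \int_\R m_R(s) \, |(E+s) \setminus E| \diff s.
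    \end{equation*}
    By continuity of translations in $L^1$, the last integral is at most $\eta$ for large $R$.
\end{proof}

\begin{lemma}\label{lem:bounded}
    Under \eqref{eq:H}, we have $\inf_{\lambda \in \R} g_E([\lambda-R,\lambda+R])>0$ for every $R>0$.
\end{lemma}

\begin{proof}
    Otherwise there are unit vectors $u_n \in H_{[\lambda_n-R,\lambda_n+R]}$ with $\|u_n\|_E \to 0$.
    The entire functions
    \begin{equation*}
        f_n(z) = \bigl\langle Be^{-iz(A-\lambda_n)}u_n, Be^{-i\bar z(A-\lambda_n)}u_n \bigr\rangle
    \end{equation*}
    satisfy $|f_n(z)| \le e^{2R|\operatorname{Im} z|}$, and $f_n(t) = \|BU(t)u_n\|^2$ for real $t$.
    By Montel's theorem, a subsequence converges locally uniformly.
    The limit vanishes almost everywhere on $E$, hence identically.
    Thus $\int m_\rho f_n \to 0$ along this subsequence, by dominated convergence.
    But \eqref{eq:H} and \eqref{eq:ims}, with $R=\rho$ and $t=0$, give $\int m_\rho f_n \ge K_0^2$.
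\end{proof}

\subsection{Adding a Window}

The next lemma replaces the uniqueness-compactness argument of \cite{BZhu}.
What matters is that $\gamma'$ depends on neither $X$ nor $\lambda$.

\begin{lemma}\label{lem:add}
    Assume \eqref{eq:H}.
    For all $\gamma,r>0$ there is $\gamma' \in (0,\gamma]$ such that, for all Borel sets $X$ and all $\lambda \in \R$,
    \begin{equation*}
        g_E(X \setminus [\lambda-r,\lambda+r]) \ge \gamma
        \quad \Longrightarrow \quad
        g_E(X) \ge \gamma'.
    \end{equation*}
\end{lemma}

\begin{proof}
    Replacing $A$ with $A-\lambda$ changes neither $\|\cdot\|_E$ nor the constant in Lemma~\ref{lem:bounded}, so we may take $\lambda=0$.
    Write $\Pi_r = \bm{1}_{[-r,r]}(A)$.
    If $E' \subset E$ and $|E \setminus E'| \le \gamma/2$, then $g_{E'}(X \setminus [-r,r]) \ge \gamma/2$.
    By the triangle inequality, with $C_\gamma = 1+(2/\gamma)^{1/2}$,
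    \begin{equation}\label{eq:weak}
        \|w\| \le C_\gamma \bigl( \|w\|_{E'} + \|\Pi_r w\| \bigr), \qquad w \in H_X.
    \end{equation}

    For an integer $k \ge 1$, choose $s_k \in (0,1/(4r)]$ so small that $E_s = \bigcap_{j=0}^k (E-js)$ satisfies $|E \setminus E_s| \le \gamma/2$ for all $s \in [0,s_k]$.
    Let $u \in H_X$ and $w = (U(s)-1)^k u$.
    Since $E_s + js \subset E$ for $0 \le j \le k$, the binomial formula gives $\|w\|_{E_s} \le 2^k \|u\|_E$.
    Also $\|\Pi_r w\| \le (rs_k)^k \|u\|$.
    Hence \eqref{eq:weak} shows that
    \begin{equation}\label{eq:difference}
        \|(U(s)-1)^k u\| \le C_\gamma \bigl( 2^k \|u\|_E + (rs_k)^k \|u\| \bigr), \qquad 0 \le s \le s_k.
    \end{equation}
    For $|x| \ge 4r$, Jensen's inequality and the bound $2-2(\sin y)/y \ge \min(y^2,1)/4$ give
    \begin{equation*}
        \fint_0^{s_k} |e^{-isx}-1|^{2k} \diff s
        \ge \Bigl( 2 - 2\,\frac{\sin (s_k x)}{s_k x} \Bigr)^k
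        \ge (2rs_k)^{2k}.
    \end{equation*}
    Averaging the square of \eqref{eq:difference} in $s$ and using the spectral theorem, we obtain
    \begin{equation}\label{eq:tail}
        \|(1-\Pi_{4r})u\| \le C_\gamma \bigl( (rs_k)^{-k} \|u\|_E + 2^{-k} \|u\| \bigr).
    \end{equation}

    On the other hand, Lemma~\ref{lem:bounded} bounds $\|\Pi_{4r}u\|$ by a multiple of $\|\Pi_{4r}u\|_E$.
    Therefore
    \begin{equation*}
        \|u\| \le C \bigl( \|u\|_E + \|(1-\Pi_{4r})u\| \bigr),
    \end{equation*}
    with $C$ independent of $k$, $X$ and $\lambda$.
    Insert \eqref{eq:tail} and fix $k$ with $CC_\gamma 2^{-k} \le 1/2$.
\end{proof}

\subsection{Branching Argument}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
    Put $\gamma_0 = K^2|E|/2$, let $R_0$ be given by Lemma~\ref{lem:local} for $\eta=\gamma_0$, and let $S = S_{2R_0}$.
    Suppose that a Borel set $X \subset X_0$ misses $S$.
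    Every nonempty set $X \cap [\lambda-R_0,\lambda+R_0]$ is then contained in a window $[\mu-2R_0,\mu+2R_0]$ with $\mu \in X_0 \setminus S$.
    On the spectral subspace of this window, $\|BU(t)u\| \ge K\|u\|$ for all $t$.
    By Lemma~\ref{lem:local}, we get $g_E(X) \ge \gamma_0$.

    We now construct numbers $\gamma_n>0$ and $D_n \ge 0$ such that every Borel set $X \subset X_0$ with $g_E(X)<\gamma_n$ contains an \emph{$n$-tree}.
    By this we mean a nonempty finite set $T \subset S$, of diameter at most $D_n$, such that
    \begin{equation*}
        \forall j \in \{1,\dots,n\} \quad \forall y \in T \quad \exists y' \in T : \qquad j < |y-y'| \le D_j.
    \end{equation*}
    The previous paragraph is the case $n=0$, with $D_0=0$.

    Given the construction up to $n$, apply Lemma~\ref{lem:add} with $\gamma=\gamma_n$ and $r = D_n+n+1$ to obtain $\gamma' \le \gamma_n$.
    Apply Lemma~\ref{lem:local} with $\eta = \gamma'/2$ to obtain $R$.
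    Put $\gamma_{n+1} = \gamma'/2$ and $D_{n+1} = 2R$.
    If $g_E(X)<\gamma_{n+1}$, then some set $X' = X \cap [\lambda-R,\lambda+R]$ satisfies $g_E(X')<\gamma'$.
    In particular $X'$ contains an $n$-tree $T'$; pick $y \in T'$.
    By Lemma~\ref{lem:add},
    \begin{equation*}
        g_E(X' \setminus [y-r,y+r]) < \gamma_n,
    \end{equation*}
    so $X' \setminus [y-r,y+r]$ contains an $n$-tree $T''$.
    We have $\dist(T',T'')>n+1$, and $T' \cup T'' \subset X'$ has diameter at most $2R$.
    Hence $T' \cup T''$ is an $(n+1)$-tree.

    Suppose that $g_E(X_0)=0$.
    Choose an $n$-tree $T_n$ for each $n$, and let $Z \subset S$ be their union, which is unbounded.
    Given $r>0$, take an integer $j \ge r$.
    Each point of $T_n$ with $n \ge j$ has a point of $Z$ at a distance in $(r,D_j]$.
    Each of the finitely many other points of $Z$ has some point of $Z$ at a distance greater than $r$.
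    Thus $Z$ satisfies \eqref{eq:perfect}, which is impossible because $S$ is scattered.

    Therefore $g_E(X_0)>0$.
    A last application of Lemma~\ref{lem:add} adds the rest of the spectrum.
\end{proof}

\section{Proof of the Corollaries}

We check scatteredness by counting.

\begin{lemma}\label{lem:scattered}
    Let $S \subset \R$.
    Suppose that there are $m \in \mathbb{N}$ and $\ell>0$ such that, for every $L$, the set $S \cap [\lambda,\lambda+L]$ is covered by $m$ intervals of length $\ell$ once $|\lambda|$ is large enough.
    Then $S$ is scattered.
\end{lemma}

\begin{proof}
    Let $Z \subset S$ be nonempty and satisfy \eqref{eq:perfect} with $R=R(r)$.
    Then $Z$ is unbounded.
    Put $r_1=\ell$ and $r_{j+1} = R(r_j)+\ell$.
    For each $y \in Z$ there are $y_1,\dots,y_m \in Z$ with $r_j<|y-y_j| \le R(r_j)$.
    The points $y,y_1,\dots,y_m$ are more than $\ell$ apart and lie within $R(r_m)$ of $y$.
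    This is a contradiction for large $|y|$.
\end{proof}

\subsection{Partially Rectangular Billiards}

\begin{proof}[Proof of Corollary~\ref{cor:stadium}]
    We follow the argument of \cite{BZ04,BZ05}, keeping track of the energy.
    Suppose that $w''+zw = F+G'$, with $z \in \R$ and with $w,F,G \in L^2$ compactly supported in $(-a,a)$.
    Then
    \begin{equation}\label{eq:1d}
        \|w\|_{L^2} \le C_a \bigl( (1+|z|)^{-1/2} \|F\|_{L^2} + \|G\|_{L^2} \bigr).
    \end{equation}
    For $z<-1$ this follows from Plancherel's theorem, and for $z \ge -1$ from the formula
    \begin{equation*}
        w(x) = \int_{-a}^x \Bigl( \frac{\sin(\sqrt z\,(x-x'))}{\sqrt z} F(x') + \cos(\sqrt z\,(x-x')) G(x') \Bigr) \diff x'.
    \end{equation*}
    On the rectangle, expand $u$ and $f = (\lambda+\Delta)u$ in the basis $\sin ky$ or $\cos ky$, according to the boundary condition.
    Take $\chi \in C_c^\infty(-a,a)$ equal to $1$ near $[-b,b]$.
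    The coefficients satisfy
    \begin{equation*}
        (\chi u_k)'' + (\lambda-k^2) \chi u_k = \chi f_k - \chi'' u_k + 2(\chi' u_k)'.
    \end{equation*}
    Applying \eqref{eq:1d} and summing the squares over $k$, we obtain \eqref{eq:res} with
    \begin{equation*}
        \alpha(\lambda) = \bigl( 1+\dist(\lambda,\{k^2 : k \in \Z\}) \bigr)^{-1/2}.
    \end{equation*}
    Lemma~\ref{lem:scattered} and Theorem~\ref{thm:main} finish the proof.
\end{proof}

\subsection{Balls}

Let $\sigma = (d-2)/2$.
The nonconstant eigenspaces of the ball are spanned by the functions $r^{-\sigma} J_\nu(xr) Y(\theta)$, with eigenvalue $x^2$.
Here $Y$ is a spherical harmonic of degree $\nu-\sigma$, and $x>0$ solves $J_\nu(x)=0$ (Dirichlet) or $xJ_\nu'(x) = \sigma J_\nu(x)$ (Neumann).
We call $(\nu,x)$ a \emph{mode}.
The Rayleigh quotient shows that $x^2 \ge \nu^2-\sigma^2$.
Put
\begin{equation*}
    \mathcal{M}(\lambda,R) = \{\nu : |x^2-\lambda| \le R \text{ for some mode } (\nu,x)\},
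    \qquad
    \mathcal{Z}_N = \{\cos(\pi b/a) : a,b \in \Z,\ 1 \le a \le N\}.
\end{equation*}

\begin{lemma}\label{lem:bessel}
    For all $N$ and $R$ there is $C$ such that the following holds for large $\lambda$.
    \begin{enumerate}[label=(\roman*)]
        \item For each $\nu$, at most one mode $(\nu,x)$ satisfies $|x^2-\lambda| \le R$.
        \item If $\nu$ and $\nu+a$ lie in $\mathcal{M}(\lambda,R)$ and $1 \le a \le N$, then $|\nu-z\sqrt\lambda| \le C$ for some $z \in \mathcal{Z}_N$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $\kappa=\sqrt\lambda$ and $V_\nu = (J_\nu,J_\nu')^{\mathsf T}$, which does not vanish on $(0,\infty)$.
    Let $\nu \in \mathcal{M}(\lambda,R)$, so that $\nu \le 2\kappa$.
    The relevant values of $x$ lie in the interval $I = \{|x-\kappa| \le R/\kappa\}$.
    On $I$, Bessel's equation has bounded coefficients, so $V_\nu(x) = (\mathrm{Id}+O(\kappa^{-1}))V_\nu(\kappa)$.
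    Hence, throughout $I$, the vector $V_\nu$ makes an angle $O(\kappa^{-1})$ with the second coordinate axis in the Dirichlet case, and with the first in the Neumann case.

    In the Dirichlet case, $J_\nu'$ has no zero on $I$, which proves (i).
    In the Neumann case, $J_\nu$ has no zero on $I$.
    Then (i) follows because $xJ_\nu'/J_\nu = \nu-\sum_n 2x^2/(j_{\nu,n}^2-x^2)$ is strictly decreasing between its poles \cite{Watson}.

    For (ii), put $z=\nu/\kappa$.
    The recurrences
    \begin{equation*}
        J_{\nu+1} = \frac{\nu}{x} J_\nu - J_\nu', \qquad J_{\nu+1}' = J_\nu - \frac{\nu+1}{x} J_{\nu+1}
    \end{equation*}
    give $V_{\nu+a}(\kappa) = (Q^a+O(\kappa^{-1}))V_\nu(\kappa)$, where
    \begin{equation*}
        Q = \begin{pmatrix} z & -1 \\ 1-z^2 & z \end{pmatrix},
        \qquad
        Q^a = \begin{pmatrix} \mathsf{T}_a(z) & -\mathsf{U}_{a-1}(z) \\ (1-z^2)\mathsf{U}_{a-1}(z) & \mathsf{T}_a(z) \end{pmatrix},
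    \end{equation*}
    and $\mathsf{T}_a$, $\mathsf{U}_{a-1}$ are the Chebyshev polynomials.
    Both $V_\nu(\kappa)$ and $V_{\nu+a}(\kappa)$ make an angle $O(\kappa^{-1})$ with the same axis.
    So one off-diagonal entry of $Q^a$ is $O(\kappa^{-1})$, and in either case $(1-z^2)\mathsf{U}_{a-1}(z) = O(\kappa^{-1})$.
    The roots of this polynomial are simple and lie in $\mathcal{Z}_N$.
    Thus $\dist(z,\mathcal{Z}_N) = O(\kappa^{-1})$.
\end{proof}

We will use the standard fact that, under the geometric control condition, eigenfunctions are observed with a uniform constant \cite{BLR,Lebeau,BZ04}.
We need it on the sphere, for open sets meeting every great circle, and on the ball, for the shells $\{r_0<r<1\}$.

\begin{lemma}\label{lem:sphere}
    Let $\Gamma \subset \mathbb{S}^{d-1}$ be an open set that meets every great circle.
    There are $N$ and constants $c_m>0$, $m \ge 0$, with the following property.
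    If a finite set $\mathcal{M}$ has all its gaps larger than $N$ after deleting at most $m$ points, then every sum $Y = \sum_{\nu \in \mathcal{M}} Y_\nu$ of spherical harmonics of degrees $\nu-\sigma$ satisfies
    \begin{equation*}
        \|Y\|_{L^2(\Gamma)} \ge c_m \|Y\|_{L^2(\mathbb{S}^{d-1})}.
    \end{equation*}
\end{lemma}

\begin{proof}
    The set of great circles is compact, so some open set $\Gamma' \Subset \Gamma$ still meets all of them.
    Choose $s_0 \in (0,1)$ smaller than the distance from $\Gamma'$ to the complement of $\Gamma$, and an integer $N>2\pi/s_0$.
    Suppose that $\Lambda \subset \frac12\Z$ has gaps larger than $N$ after deleting at most $n$ points.
    Then the Ingham--Haraux inequality
    \begin{equation}\label{eq:ingham}
        \sum_{\xi \in \Lambda} |a_\xi|^2 \le C_n \int_{-s_0}^{s_0} \Bigl| \sum_{\xi \in \Lambda} a_\xi e^{i\xi s} \Bigr|^2 \diff s
    \end{equation}
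    holds with $C_n$ independent of $\Lambda$.
    Indeed, for $n=0$, Ingham's theorem \cite{Ingham} gives it even on every interval of length $s_0$.
    The general case follows from $n$ applications of Lemma~\ref{lem:add} to $A=-i\partial_s$ on $L^2(\R/4\pi\Z)$, with $E = (-s_0/2,s_0/2)$, $B = \bm{1}_E$ and $r=1/5$.

    The function $w(s) = \sum_\nu \cos(\nu s)Y_\nu$ solves $(\partial_s^2-\Delta_{\mathbb{S}^{d-1}}+\sigma^2)w=0$ with initial data $(Y,0)$.
    The solution operator $Y \mapsto w(s)$ is an $L^2$ contraction with unit propagation speed.
    Therefore $\|w(s)\|_{L^2(\Gamma')} \le \|Y\|_{L^2(\Gamma)}$ for $|s| \le s_0$.
    Apply \eqref{eq:ingham} to $w(\cdot,\theta)$, with $\Lambda = \mathcal{M} \cup (-\mathcal{M})$ and $n=2m+2$, and integrate over $\theta \in \Gamma'$.
    This bounds $\sum_\nu \|Y_\nu\|_{L^2(\Gamma')}^2$ by a multiple of $\|Y\|_{L^2(\Gamma)}^2$.
    Finally, each $Y_\nu$ is observed from $\Gamma'$.
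\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
    By compactness, $\omega$ contains a set $\{r\theta : r_0<r<1,\ \theta \in \Gamma\}$, where $\Gamma$ is open and meets every great circle.
    Let $N$ and $c_m$ be given by Lemma~\ref{lem:sphere}.
    Fix $R$, let $\lambda$ be large, and suppose that $\mathcal{M}(\lambda,R)$ has gaps larger than $N$ after deleting $m$ points.
    By Lemma~\ref{lem:bessel}(i), any $u \in H_{[\lambda-R,\lambda+R]}$ is a sum of eigenfunctions $u_\nu$, one for each $\nu \in \mathcal{M}(\lambda,R)$.
    Applying Lemma~\ref{lem:sphere} on each sphere of radius $r$, we get
    \begin{equation}\label{eq:ball}
        \|u\|_{L^2(\omega)}^2 \ge c_m^2 \sum_\nu \|u_\nu\|_{L^2(\{r_0<r<1\})}^2 \ge c^2c_m^2 \|u\|_{L^2(M)}^2,
    \end{equation}
    where $c>0$ depends only on $r_0$ and $d$.

    By Lemma~\ref{lem:bessel}(ii), we can always take $m = |\mathcal{Z}_N|(2C+1)$.
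    With $R=1$, this proves \eqref{eq:H}.

    For general $R$, let $\Sigma$ be the set of eigenvalues $x^2$ of the modes with $|\nu-zx| \le C+1$ for some $z \in \mathcal{Z}_N$.
    If $\lambda$ is large and $\dist(\lambda,\Sigma)>R$, then Lemma~\ref{lem:bessel}(ii) allows $m=0$ in \eqref{eq:ball}.
    So $\W(\lambda,R,cc_0)$ holds, with a constant independent of $R$.

    It remains to count the points of $\Sigma \cap [\lambda,\lambda+L]$ for fixed $L$ and large $\lambda$.
    Their modes satisfy $|\nu-z\sqrt\lambda| \le C+2$, which leaves at most $|\mathcal{Z}_N|(2C+5)$ values of $\nu$.
    Each value contributes at most one point, by Lemma~\ref{lem:bessel}(i) with $L$ in place of $R$.
    This count is independent of $L$.
    By Lemma~\ref{lem:scattered}, the union of the $R$-neighborhood of $\Sigma$ with any bounded set is scattered.
    Theorem~\ref{thm:abstract} now applies with $X_0=[0,\infty)$.
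\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

Let $\T = \R/2\pi\Z$.
We use coordinates $(x,y,s)$ on $M=\T^3$, with $s \in [-\pi,\pi)$, and write $D=-i\partial$.
Fix a real function $\psi \in C^\infty(\T)$ with $\psi(s)=e^s$ for $|s| \le 1$, and take the metric
\begin{equation*}
    (\mathrm{d}x+\psi(s)\,\mathrm{d}y)^2 + \mathrm{d}y^2 + \mathrm{d}s^2.
\end{equation*}
Its volume form is $\mathrm{d}x\,\mathrm{d}y\,\mathrm{d}s$, and
\begin{equation*}
    -\Delta = D_x^2 + (D_y-\psi(s)D_x)^2 + D_s^2.
\end{equation*}
On functions $e^{i(kx+\eta y)}v(s)$, this operator acts as $k^2+P_{k,\eta}$, where $P_{k,\eta} = D_s^2+(\eta-k\psi(s))^2$.
For $|s| \le 1$, the operator $P_{k,\eta}$ coincides with the Morse operator
\begin{equation*}
    \tilde P_{k,\eta} = D_s^2+(\eta-ke^s)^2 \quad \text{on } L^2(\R).
\end{equation*}
For $k,\eta>0$, the spectrum of $\tilde P_{k,\eta}$ below $\eta^2$ consists of the eigenvalues \cite{Morse}
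\begin{equation}\label{eq:morse}
    N\eta - N^2/4, \qquad N \text{ odd}, \quad 1 \le N < 2\eta.
\end{equation}
They are affine in $\eta$, so the corresponding waves travel in $y$ at speed $N$ without dispersion.

Let $\delta=1/100$.
For an open set $G \subset \T$ containing $(0,\pi)$, put
\begin{equation*}
    \omega_G = \{|s|>\delta\} \cup \{y \in G\}.
\end{equation*}
We also fix $\chi \in C_c^\infty(-1,1)$ with $0 \le \chi \le 1$ and $\chi=1$ on $[-1/2,1/2]$.

\subsection{Failure of Observability}

\begin{lemma}\label{lem:failure}
    If $E \subset [0,2\pi] \setminus G$, then $e^{it\Delta}$ is not observable from $E \times \omega_G$.
\end{lemma}

\begin{proof}
    A direct computation shows that $v = \exp((\eta-\frac12)s-ke^s)$ satisfies $\tilde P_{k,\eta}v = (\eta-\frac14)v$.
    For a trigonometric polynomial $p$ and large $k \in \mathbb{N}$, put
    \begin{equation*}
        u_k(t) = e^{-it(k^2+k-1/4)} e^{ik(x+y)} b_k(s)\, p(y-t-is),
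        \qquad
        b_k(s) = a_k \chi(s) e^{k(1+s-e^s)-s/2},
    \end{equation*}
    where $a_k>0$ normalizes $b_k$ in $L^2$.
    Expanding $p$, we see that $(i\partial_t+\Delta)u_k$ consists only of terms containing derivatives of $\chi$.
    The function $1+s-e^s$ has its unique maximum, equal to $0$ and nondegenerate, at $s=0$.
    Hence these terms are exponentially small in $k$, and $b_k^2 \diff s$ tends to the Dirac mass at $0$.
    By Duhamel's formula, uniformly for $t \in [0,2\pi]$,
    \begin{equation*}
        \|u_k(0)\|_{L^2(M)}^2 \to 2\pi \int_\T |p|^2 \diff y,
        \qquad
        \|e^{it\Delta}u_k(0)\|_{L^2(\omega_G)}^2 \to 2\pi \int_G |p(y-t)|^2 \diff y.
    \end{equation*}
    So \eqref{eq:obs} would imply $\int_\T |p|^2 \le C \int_\T F|p|^2$ for every $p$, where $F(y) = |\{t \in E : y+t \in G\}|$.
    This forces $F \ge 1/C$ almost everywhere.
    But $F$ is continuous and $F(0)=0$.
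\end{proof}

\subsection{Window Estimates}

\begin{lemma}\label{lem:windows}
    There is $c \in (0,1]$, independent of $G$, such that the following holds for $\omega=\omega_G$.
    \begin{enumerate}[label=(\roman*)]
        \item $\W(\lambda,1/5,c)$ holds for all large $\lambda$.
        \item Let $R>0$, $\epsilon \in (0,1]$, and let $n>4R$ be an integer. If $G$ contains $\{y : ny \in (0,\epsilon)+2\pi\Z\}$, then $\W(\lambda,R,c\sqrt\epsilon)$ holds for all large $\lambda$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Fix $R$, and let $u = \sum e^{i(kx+\eta y)}u_{k,\eta}(s)$ be a unit vector in $H_{[\lambda-R,\lambda+R]}$.
    All terms $o(1)$ below refer to $\lambda \to \infty$ and are uniform in $u$.
    We split the pairs $(k,\eta)$ into three classes and write $u = u^1+u^2+u^3$ accordingly.

    \smallskip
    \emph{Step 1: geometrically controlled modes.}
    Consider the open set
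    \begin{equation*}
        \mathcal{B} = \{(k,\eta) \in \R^2 : k \ne 0,\ e^{-2\delta}<\eta/k<e^{2\delta},\ 1-k^2<9\delta^2k^2\}.
    \end{equation*}
    The geodesic flow on $S^*M = \{k^2+(\eta-k\psi)^2+\tau^2=1\}$ preserves $k$ and $\eta$, and satisfies
    \begin{equation*}
        \dot s = 2\tau, \qquad \dot\tau = 2k\psi'(\eta-k\psi), \qquad \dot y = 2(\eta-k\psi).
    \end{equation*}
    We claim that a geodesic which avoids $\omega_0 = \omega_{(0,\pi)}$ has $(k,\eta) \in \mathcal{B}$.
    Such a geodesic stays in $\{|s| \le \delta\}$.
    If $k=0$, then $\tau=0$ and $\dot y = \pm2$, so it enters $\omega_0$.
    Hence $k \ne 0$.
    Next, $\eta/k \in [e^{-\delta},e^\delta]$, since otherwise $\dot\tau$ has a fixed sign and stays away from zero.
    Finally $\inf|\tau|=0$ along the geodesic, so $1-k^2 \le (e^\delta-e^{-\delta})^2k^2 < 9\delta^2k^2$.
    This proves the claim.

    The compact set $\mathcal{G} = \{(k,\eta) \notin \mathcal{B}\} \subset S^*M$ is therefore covered by a finite number $C_0$ of images of $S^*\omega_0$ under the flow.
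    Let $h=\lambda^{-1/2}$, and let $u^1$ collect the modes with $(hk,h\eta) \notin \mathcal{B}$.
    Since $(h^2\Delta+1)u = O(h^2)$, any semiclassical measure $\varrho$ of a sequence of such $u$ is a flow-invariant probability measure on $S^*M$ \cite[Chapter~5]{Zworski}.
    Along that sequence, as $\mathcal{B}$ and $\omega_0$ are open,
    \begin{equation*}
        \limsup \|u^1\|^2 \le \varrho(\mathcal{G}) \le C_0\, \varrho(S^*\omega_0) \le C_0 \liminf \|u\|_{L^2(\omega_0)}^2.
    \end{equation*}
    Consequently, with $C_0$ independent of $R$ and $G$,
    \begin{equation}\label{eq:u1}
        \|u^1\|^2 \le C_0 \|u\|_{L^2(\omega)}^2 + o(1).
    \end{equation}

    For the remaining modes we may assume $k>0$, because $P_{-k,-\eta}=P_{k,\eta}$.
    They satisfy
    \begin{equation}\label{eq:slow}
        k \ge \sqrt\lambda/2, \qquad 0.98\,k<\eta<1.03\,k, \qquad \mu \coloneqq \lambda-k^2 < 9\delta^2k^2.
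    \end{equation}

    \smallskip
    \emph{Step 2: nonresonant modes.}
    Let $u^2$ collect those remaining modes for which $\mu$ is at distance greater than $2R$ from the spectrum of $\tilde P_{k,\eta}$.
    For such a mode, $v=u_{k,\eta}$ satisfies $\|(P_{k,\eta}-\mu)v\| \le R\|v\|$.
    By \eqref{eq:slow}, we have $(\eta-ke^s)^2-\mu \ge k^2/100$ for $1/4 \le |s| \le 1$.
    For a smooth cutoff $0 \le \zeta \le 1$ supported in this region, integration by parts gives
    \begin{equation*}
        \|(\zeta v)'\|^2 + \frac{k^2}{100} \|\zeta v\|^2 \le R\|v\| \|\zeta v\| + \|\zeta' v\|^2.
    \end{equation*}
    A first use of this inequality shows that $v$ has norm $O(k^{-1})\|v\|$ on compact subsets of the interior of the region.
    A second use shows that $v'$ has norm $O(k^{-1/2})\|v\|$ there.
    Thus $\|[D_s^2,\chi]v\| = o(1)\|v\|$, and
    \begin{equation*}
        2R\|\chi v\| \le \|(\tilde P_{k,\eta}-\mu)\chi v\| \le (R+o(1))\|v\|.
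    \end{equation*}
    Hence $\|v\| \le 3\|(1-\chi)v\|$ for large $\lambda$.
    Distinct modes are orthogonal on $\{|s|>\delta\}$, so
    \begin{equation}\label{eq:u2}
        \|u^2\|^2 \le 9\|u\|_{L^2(\omega)}^2.
    \end{equation}

    \smallskip
    \emph{Step 3: resonant modes.}
    Fix $k$.
    By \eqref{eq:morse} and \eqref{eq:slow}, each $\eta$ that occurs in $u^3$ comes with an odd number $N \in [1,2\eta)$ such that
    \begin{equation*}
        |N\eta-N^2/4-\mu| \le 2R.
    \end{equation*}
    For large $\lambda$, this implies
    \begin{equation}\label{eq:N}
        N \le 2(\mu+2R)/\eta \le k/100.
    \end{equation}
    Consider two such pairs $(\eta,N)$ and $(\eta',N')$, with $\eta \ne \eta'$ and $N \le N'$.
    Subtracting the two conditions gives
    \begin{equation*}
        \bigl| (N'-N)\bigl(\eta'-(N+N')/4\bigr) + N(\eta'-\eta) \bigr| \le 4R.
    \end{equation*}
    If $N=N'$, then $|\eta-\eta'| \le 4R/N$.
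    If $N<N'$, then $|\eta-\eta'| \ge k/N$ for large $\lambda$.
    So one of two cases occurs.
    \begin{enumerate}[label=(\alph*)]
        \item All the numbers $N$ exceed $4R$, as is automatic for $R=1/5$. Then $N=N'$ is impossible, and all differences $|\eta-\eta'|$ are at least $100$.
        \item Some $N$ is at most $4R$. Then $\mu \le 4.12\,Rk+2R$, so all the numbers $N$ are at most $10R$ by \eqref{eq:N}. Every difference $|\eta-\eta'|$ is either at most $4R$ or at least $k/(10R)$.
    \end{enumerate}

    Let $p(y)$ be a trigonometric polynomial with these frequencies $\eta$.
    Let $q \le \bm{1}_G$ be a real trigonometric polynomial with mean $\bar q$, none of whose nonzero frequencies is a difference $\eta-\eta'$.
    Then
    \begin{equation*}
        \int_G |p|^2 \ge \int_\T q|p|^2 = \bar q \int_\T |p|^2.
    \end{equation*}
    In case (a), take $q(y) = (\sin y+\sin^2 y)/2$, which has mean $1/4$.
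    In case (b), approximate a continuous minorant of $\bm{1}_{(0,\epsilon)}$ to find a trigonometric polynomial $q_0 \le \bm{1}_{(0,\epsilon)}$ with mean at least $\epsilon/(4\pi)$, and take $q(y)=q_0(ny)$.
    Its nonzero frequencies have modulus between $n>4R$ and $n \deg q_0$, which is less than $k/(10R)$ for large $\lambda$.

    Put $\vartheta=1/4$ in (i) and $\vartheta=\epsilon/(4\pi)$ in (ii).
    Integrating in $s$ and summing over $k$, we obtain
    \begin{equation*}
        \vartheta \|u^3\|^2 \le \|u^3\|_{L^2(\{y \in G\})}^2 \le 2\|u\|_{L^2(\omega)}^2 + 2\|u^1\|^2 + 2\|u^2\|^2.
    \end{equation*}
    With \eqref{eq:u1} and \eqref{eq:u2}, this gives $1 \le C\vartheta^{-1}\|u\|_{L^2(\omega)}^2+o(1)$, where $C$ depends only on $C_0$.
\end{proof}

\subsection{Conclusion}

By Lemma~\ref{lem:windows}(i), condition \eqref{eq:H} holds for every $\omega_G$.
By \eqref{eq:window-res}, so does \eqref{eq:res} with a constant $\alpha$.
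For $G=(0,\pi)$, Lemma~\ref{lem:failure} shows that \eqref{eq:obs} fails for $E=[\pi,2\pi]$, and hence for all subsets of its translates.
This proves part (i) of Theorem~\ref{thm:counter}.

For part (ii), take an increasing sequence of positive integers $n_j$ and put
\begin{equation*}
    G = (0,\pi) \cup \bigcup_{j \ge 1} \{y \in \T : n_jy \in (0,2^{-j})+2\pi\Z\}.
\end{equation*}
Then $|G| \le \pi+1$.
So $E=[0,2\pi] \setminus G$ is a compact set of positive measure, and \eqref{eq:obs} fails for it by Lemma~\ref{lem:failure}.

For $n_{j-1} \le 4R<n_j$, put $K_R = c\,2^{-j/2}$.
By Lemma~\ref{lem:windows}(ii), there is $\lambda(R)$ such that $\W(\lambda,R,K_R)$ holds for $\lambda \ge \lambda(R)$.
If the $n_j$ grow fast enough, then
\begin{equation*}
    K_R^{-1} \le \min\bigl( R^{1/2}, \Theta(2R^{-1/2}) \bigr) \quad \text{for all large } R,
\end{equation*}
because the right-hand side tends to infinity.
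Now \eqref{eq:window-res} with $R=4/\epsilon^2$ gives \eqref{eq:almost}.

Finally, let $I$ be an open interval of length at most $1$.
Take a nonzero $\beta \in C_c^\infty(I)$, and let $\phi(x) = \int \beta(s)e^{-isx} \diff s$.
For $u \in H_{[\lambda(R)+R,\infty)}$, split $\phi$ in \eqref{eq:plancherel} into its restrictions to $[-R,R]$ and to the complement.
The first part contributes only for $\lambda \ge \lambda(R)$, where $\W(\lambda,R,K_R)$ applies.
Therefore
\begin{equation*}
    \sqrt{2\pi}\, \|\beta\|_{L^\infty} \|u\|_I
    \ge \bigl( K_R \|\phi\|_{L^2(-R,R)} - \|\phi\|_{L^2(\{|x|>R\})} \bigr) \|u\|.
\end{equation*}
Since $K_R \ge R^{-1/2}$ and $\phi$ is a Schwartz function, the factor in parentheses is positive for large $R$.
Thus $g_I([\lambda(R)+R,\infty))>0$, and Lemma~\ref{lem:add} gives $g_I(\R)>0$. \qed

\begin{thebibliography}{99}

\bibitem{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977).

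\bibitem{ALM} N. Anantharaman, M. L\'eautaud, and F. Maci\`a, \emph{Wigner measures and observability for the Schr\"odinger equation on the disk}, Invent. Math. \textbf{206} (2016).

\bibitem{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957).

\bibitem{BPS} T.~O. Banakh, I.~V. Protasov, and S.~V. Slobodianiuk, \emph{Scattered subsets of groups}, arXiv:1312.6946.

\bibitem{BLR} C. Bardos, G. Lebeau, and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992).

\bibitem{BV} G. Boil and S. V\~u Ng\d{o}c, \emph{Long-time dynamics of coherent states in strong magnetic fields}, Amer. J. Math. \textbf{143} (2021).

\bibitem{BHT} V. Boulard, A. Hayat, and E. Tr\'elat, \emph{Minimal time for heat observability on almost-Riemannian surfaces}, arXiv:2610.16568.

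\bibitem{BS} N. Burq and C. Sun, \emph{Time optimal observability for Grushin Schr\"odinger equation}, arXiv:1910.03691.

\bibitem{BZhu-tori} N. Burq and H. Zhu, \emph{Observability of Schr\"odinger propagators on tori in rough settings}, arXiv:2509.23965.

\bibitem{BZhu} N. Burq and H. Zhu, \emph{Resolvent bounds imply observability from measurable time sets for Schr\"odinger equations}, arXiv:2510.24517.

\bibitem{BZ04} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem{BZ05} N. Burq and M. Zworski, \emph{Bouncing ball modes and quantum chaos}, SIAM Rev. \textbf{47} (2005).

\bibitem{FL} C. Fermanian Kammerer and C. Letrouit, \emph{Observability and controllability for the Schr\"odinger equation on quotients of groups of Heisenberg type}, arXiv:2009.13877.

\bibitem{GK} W. Green and P. Kleinhenz, \emph{Observability of Schr\"odinger equations in Euclidean space}, arXiv:2604.11695.

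\bibitem{Haraux} A. Haraux, \emph{S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire}, J. Math. Pures Appl. \textbf{68} (1989).

\bibitem{HS} R. Hardt and L. Simon, \emph{Nodal sets for solutions of elliptic equations}, J. Differential Geom. \textbf{30} (1989).

\bibitem{Ingham} A.~E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. \textbf{41} (1936).

\bibitem{Lebeau} G. Lebeau, \emph{Contr\^ole de l'\'equation de Schr\"odinger}, J. Math. Pures Appl. \textbf{71} (1992).

\bibitem{LS} M. Lindner and M. Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. \textbf{267} (2014).

\bibitem{Lions} J.-L. Lions, \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, 1988.

\bibitem{Miller} L. Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. \textbf{218} (2005).

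\bibitem{Morse} P.~M. Morse, \emph{Diatomic molecules according to the wave mechanics. II. Vibrational levels}, Phys. Rev. \textbf{34} (1929).

\bibitem{PW} K.~D. Phung and G. Wang, \emph{An observability estimate for parabolic equations from a measurable set in time and its applications}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem{RTTT} K. Ramdani, T. Takahashi, G. Tenenbaum, and M. Tucsnak, \emph{A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator}, J. Funct. Anal. \textbf{226} (2005).

\bibitem{Watson} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Zworski} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics, vol. 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
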